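\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\real}{\mathbb{R}}
\newcommand{\PRD}{\mathcal{P}_{RD}(\mathbb{R}^d)}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ri}{\rho_{init}}
\newcommand{\id}{\mathrm{id}}

\title{Radially decreasing solutions of multidimensional aggregation equations: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the aggregation equation in $\real^d$, $d\ge2$, with kernel $\nabla K(x)=x|x|^{\alpha-2}$, $2-d<\alpha<2$. Bertozzi, Garnett and Laurent proved that compactly supported, radially decreasing data, possibly with a Dirac mass at the origin, launch a global Lagrangian solution that stays radially decreasing. We give a short, self-contained proof of this theorem. When spheres are labeled by the volume they enclose, the velocity becomes continuous up to the origin, and an implicit Euler step is a convex, $1$-Lipschitz map. Convexity preserves the monotone profile, and the Lipschitz bound gives compactness. No derivative of the velocity field or of the flow with respect to $x$ is estimated. The same formulation reduces their theorem on instantaneous mass concentration to a single Riccati inequality.
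\end{abstract}

\section{Introduction}

This paper deals with measure solutions of the aggregation equation
\begin{equation}\label{agg}
\frac{\partial\rho}{\partial t}+\operatorname{div}(\rho v)=0,\qquad v=-\nabla K*\rho,\qquad \nabla K(x)=x|x|^{\alpha-2},
\end{equation}
in $\real^d$, for $d\ge2$ and $2-d<\alpha<2$. Smooth solutions can blow up in finite time \cite{BCL}, and one would like to continue them as measures. For $\alpha\ge1$ this is achieved by the gradient flow theory of \cite{CDFLS}. For $\alpha<1$ a Dirac mass generates an unbounded velocity, and that theory does not apply. The problem is locally well posed in $L^p$ for $p>d/(d+\alpha-2)$ \cite{BLR}, and Dong \cite{Dong} showed that this exponent is sharp.

Bertozzi, Garnett and Laurent \cite{BGL} constructed global radially decreasing solutions for every $\alpha\in(2-d,2)$. Theirs is the only proof we know that covers this range. It iterates the map from densities to flows, and shows that each iterate is decreasing by means of the Jacobian of the flow. This calls for $C^1$ estimates of the velocity on annuli and for a differentiability theorem for flows of fields that are only continuous in time. Convergence is then deduced from an ordering of the iterates and a H\"older estimate for a spherical average of $\nabla K$, both of which rest on computations in \cite{Dong}.

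The proof below needs none of these steps. Let $Z(a,t)$ be the volume enclosed at time $t$ by the sphere of particles that initially encloses volume $a$. By the divergence theorem,
\[
\partial_tZ=-F(Z,t),
\]
where $F(z,t)$ is the integral of $\Delta K*\rho(t)$ over the centered ball of volume $z$. If $\rho(t)$ is radially decreasing, then $F$ is concave and nondecreasing in $z$, so the implicit Euler step $(\id+hF)^{-1}$ is convex and $1$-Lipschitz. In turn, a convex change of volume carries radially decreasing measures to radially decreasing measures. The scheme therefore stays in a compact class of maps, and we pass to the limit as in Peano's existence theorem.

Several ingredients come from earlier work. The observation that $\Delta K*\rho$ is radially decreasing, and that this is the reason monotonicity persists, is due to \cite{BGL}. We reprove it by a standard reflection. The volume variable is well known for the Newtonian kernel \cite[Section 4]{BGL}, \cite{SV}, and is also used for equations with diffusion \cite{CGV}. Kim and Yao \cite{KY} express the radial velocity through the mass of $\Delta K*\rho$, and prove by a maximum principle that bounded solutions of an aggregation-diffusion equation remain radially decreasing. Building a flow from resolvents is classical \cite{CL}. What we add is the use of convexity of the resolvent in the volume variable, which handles monotonicity, compactness and absorption at the origin together.

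The paper is arranged as follows. After fixing notation, we prove the existence theorem in Section~\ref{existence}. Sections~\ref{instant} and~\ref{Newtonian}, on which that proof does not depend, recover the results of \cite{BGL} on instantaneous concentration and on radially decreasing solutions for the Newtonian potential. Section~\ref{conclusions} contains closing comments.

\subsection{Lagrangian formulation and notation}

\begin{itemize}
\item A measure is \emph{radially decreasing} if it has the form $m\delta+g$, where $m\ge0$, $\delta$ is the Dirac mass at the origin, and $g\ge0$ is locally integrable, radial and nonincreasing in $|x|$.

\item $\PRD$ is the set of radially decreasing probability measures with finite second moment. It carries the quadratic Wasserstein distance $W_2$. We write $S\#\mu$ for the push forward of $\mu$ by $S$.

\item $V(x)=|B(0,1)|\,|x|^d$ is the volume variable, and $D_z=\{x:V(x)\le z\}$ is the closed centered ball of volume $z$.

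\item The \emph{mass function} of a locally finite radial measure $\mu$ is $M_\mu(z)=\mu(D_z)$. It is nondecreasing and right continuous, and it determines $\mu$.
\end{itemize}
The measure $m\delta+\gamma(V(x))\,dx$ has mass function $m+\int_0^z\gamma$. Hence, for radial $\mu$,
\begin{equation}\label{criterion}
\mu\text{ is radially decreasing}\quad\Longleftrightarrow\quad M_\mu\text{ is concave on }[0,\infty).
\end{equation}

Following \cite{BGL}, a \emph{Lagrangian solution} with data $\ri$ consists of a curve $\rho\in C([0,\infty),\PRD)$ and a continuous map $\sigma:\real^d\times[0,\infty)\to\real^d$ such that $\rho(t)=\sigma^t\#\ri$, where $\sigma^t=\sigma(\cdot,t)$, and such that $\sigma$ is the flow map of
\begin{equation}\label{field}
v(x,t)=\begin{cases}-(\nabla K*\rho(t))(x),&x\ne0,\\ 0,&x=0.\end{cases}
\end{equation}
The last condition means that, for every $x$, the curve $t\mapsto\sigma(x,t)$ is the unique locally absolutely continuous solution of
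\begin{equation}\label{ode}
X(t)=x+\int_0^tv(X(s),s)\,ds,\qquad t\ge0.
\end{equation}
The data will always have compact support, and we fix $L>0$ with $\operatorname{supp}\ri\subset D_L$.

\section{Global existence of radially decreasing solutions}\label{existence}

In this section we prove the main theorem of \cite{BGL}.

\begin{theorem}\label{main}
Let $d\ge2$, $2-d<\alpha<2$ and $\nabla K(x)=x|x|^{\alpha-2}$. For every compactly supported $\ri\in\PRD$ there is a Lagrangian solution $(\rho,\sigma)$, defined for all $t\ge0$, with data $\ri$. In particular, $\rho(t)$ is radially decreasing for all time.
\end{theorem}

\subsection{The velocity field in the volume variable}

Let $k(x)=\Delta K(x)=(d+\alpha-2)|x|^{\alpha-2}$. This function is positive, radially decreasing and locally integrable. For $z,w\ge0$ define
\[
G(z,w)=\int_{D_z}k(x-y)\,dx,\qquad\text{where $y$ is any point with }V(y)=w.
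\]
Since $k$ is integrable near the origin and bounded elsewhere, $G$ is continuous on $[0,\infty)^2$, and it is bounded in $w$ for each $z$. For $\mu\in\PRD$ put
\begin{equation}\label{defF}
F_\mu(z)=\int G(z,V(y))\,d\mu(y)=\int_{D_z}(k*\mu)(x)\,dx .
\end{equation}

\begin{lemma}\label{flux}
Let $\mu\in\PRD$. Then $F_\mu$ is continuous, nondecreasing and concave, $F_\mu(0)=0$, and
\begin{equation}\label{gauss}
(\nabla K*\mu)(x)=\frac{F_\mu(V(x))}{V(x)}\,\frac{x}{d}\qquad\text{for all }x\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=m\delta+g$. The kernels $k$ and $|\nabla K|$ are locally integrable and grow at most linearly, and $g$ is bounded away from the origin. So $k*\mu$ and $\nabla K*\mu$ converge absolutely at every $x\ne0$.

The function $F_\mu$ is the mass function of the nonnegative radial density $mk+k*g$. By \eqref{criterion}, the stated properties of $F_\mu$ follow if $k*g$ is radially decreasing. Let $0<r<s$ and $|e|=1$. Let $y\mapsto y^*$ be the reflection that exchanges $re$ and $se$, and let $H=\{y:|re-y|<|se-y|\}$. This half space contains the origin, so $|y|\le|y^*|$ on $H$. Therefore
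\[
(k*g)(re)-(k*g)(se)=\int_H\big[k(re-y)-k(se-y)\big]\big[g(y)-g(y^*)\big]\,dy\ge0 .
\]

For \eqref{gauss}, let $z=V(x)$. If $y\notin\partial D_z$, the flux of $\nabla K(\cdot-y)$ through $\partial D_z$ equals $G(z,V(y))$. This is the divergence theorem, since the flux through $\partial B(y,\epsilon)$ is $O(\epsilon^{d+\alpha-2})\to0$. We integrate against $\mu$, which gives no mass to $\partial D_z$. Fubini's theorem applies because $|\nabla K|*\mu$ is finite and constant on that sphere. Thus $\nabla K*\mu$ has flux $F_\mu(z)$ through $\partial D_z$. The field is radial and the sphere has area $zd/|x|$, which gives \eqref{gauss}.
\end{proof}

\subsection{Convex maps preserve radially decreasing profiles}

Let $\calC$ be the set of convex, nondecreasing, $1$-Lipschitz functions $Z:[0,\infty)\to[0,\infty)$ with $Z(0)=0$. It is closed under composition, convex combinations and pointwise limits, and its elements satisfy $Z(a)\le a$. To $Z\in\calC$ we associate the radial map
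\[
S_Z(x)=\left(\frac{Z(V(x))}{V(x)}\right)^{1/d}x,\qquad S_Z(0)=0 .
\]
Then $V\circ S_Z=Z\circ V$ and $|S_Z(x)|\le|x|$.

\begin{lemma}\label{convex}
\textup{(i)} If $Z\in\calC$, then $S_Z\#\ri\in\PRD$.

\noindent\textup{(ii)} If $\mu\in\PRD$ and $h>0$, then $(\id+hF_\mu)^{-1}\in\calC$.
\end{lemma}

\begin{proof}
(i) The measure $S_Z\#\ri$ is radial and supported in $D_L$. Its mass function is $M_{\ri}\circ A$, where
\[
A(z)=\max\{a\in[0,L]:Z(a)\le z\}.
\]
The function $A$ is concave because $Z$ is convex. Since $M_{\ri}$ is concave and nondecreasing, $M_{\ri}\circ A$ is concave, and \eqref{criterion} applies.

(ii) By Lemma~\ref{flux}, $\id+hF_\mu$ is continuous and concave, vanishes at $0$, and has difference quotients at least $1$. It is therefore an increasing bijection of $[0,\infty)$ with a convex, $1$-Lipschitz inverse.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: the scheme.} Fix $h>0$. Starting from $Z_0=\id$, define
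\[
\mu_n=S_{Z_n}\#\ri,\qquad Z_{n+1}=(\id+hF_{\mu_n})^{-1}\circ Z_n .
\]
By Lemma~\ref{convex} and induction, $Z_n\in\calC$ and $\mu_n\in\PRD$ for all $n$. Let $Z^h(a,t)$ equal $Z_n(a)$ at $t=nh$ and be affine in $t$ between these times, so that $Z^h(\cdot,t)\in\calC$. We have $Z_{n+1}-Z_n=-hF_{\mu_n}\circ Z_{n+1}$. With $s_-=h\lfloor s/h\rfloor$ and $s_+=s_-+h$, formula \eqref{defF} turns this into
\begin{equation}\label{discrete}
Z^h(a,t)=a-\int_0^t\!\int_{D_L}G\big(Z^h(a,s_+),\,Z^h(V(y),s_-)\big)\,d\ri(y)\,ds .
\end{equation}

\medskip\noindent\emph{Step 2: the limit.} Let $b\ge L$. On $[0,b]\times[0,\infty)$ the functions $Z^h$ take values in $[0,b]$ and are $1$-Lipschitz in $a$. By \eqref{discrete} they are Lipschitz in $t$ with constant $\max_{[0,b]^2}G$. The Arzel\`a--Ascoli theorem gives a sequence $h\to0$ along which $Z^h$ converges locally uniformly on $[0,\infty)^2$. The limit $Z$ is continuous, and $Z(\cdot,t)\in\calC$ for each $t$. Set
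\[
\sigma^t=S_{Z(\cdot,t)},\qquad\rho(t)=\sigma^t\#\ri .
\]
The map $\sigma$ is continuous, including at $x=0$ because $|\sigma(x,t)|\le|x|$. Lemma~\ref{convex}(i) gives $\rho(t)\in\PRD$. The curve $\rho$ is continuous, since the coupling $(\sigma^t,\sigma^s)\#\ri$ shows that $W_2(\rho(t),\rho(s))\le\max_{D_L}|\sigma^t-\sigma^s|$.

As $G$ is continuous, bounded convergence in \eqref{discrete} yields
\[
Z(a,t)=a-\int_0^t\!\int_{D_L}G\big(Z(a,s),Z(V(y),s)\big)\,d\ri(y)\,ds .
\]
The inner integral is continuous in $s$ and equals $F_{\rho(s)}(Z(a,s))$. So $z(t)=Z(a,t)$ is a $C^1$, nonincreasing solution of
\begin{equation}\label{scalar}
\dot z=-F_{\rho(t)}(z),\qquad z(0)=a .
\end{equation}

\medskip\noindent\emph{Step 3: $\sigma$ is the flow map.} Let $v$ be given by \eqref{field}. For $x=0$, equation \eqref{ode} holds trivially. Let $x\ne0$ and $z(t)=Z(V(x),t)$. While $z>0$, \eqref{scalar} and \eqref{gauss} give
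\[
\partial_t\sigma(x,t)=\frac{\dot z}{z}\,\frac{\sigma(x,t)}{d}=v(\sigma(x,t),t).
\]
If $z$ reaches $0$ it stays there, and from then on $\sigma(x,t)=0$ and $v(\sigma(x,t),t)=0$. The path is continuous and moves monotonically along a ray, so its speed has integral at most $|x|$. Hence \eqref{ode} holds for all $t\ge0$.

Finally, let $X$ be any solution of \eqref{ode}. By \eqref{gauss}, $V(X)$ satisfies \eqref{scalar} almost everywhere, with $a=V(x)$. Since $F_{\rho(t)}$ is nondecreasing, $(V(X)-z)^2$ is nonincreasing, so $V(X)=z$. Since $v$ is radial, $X/|X|$ is constant until $z$ vanishes. Thus $X=\sigma(x,\cdot)$. \qed

\section{Instantaneous concentration at the origin}\label{instant}

The second result of \cite{BGL} states that a Dirac mass appears immediately if the initial density satisfies
\begin{equation}\label{logdata}
u_{init}(x)\ge c\,|x|^{-(d+\alpha-2)}(-\log|x|)^{-\beta}\qquad\text{near the origin},
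\end{equation}
with $c>0$ and $(d+\alpha-2)/d<\beta<1$. It is proved there by comparison principles and a bootstrap through three explicit flows. We derive it from one differential inequality. As in \cite{BLR,Dong}, the inward velocity is bounded below by the pull of the exterior mass. Riccati inequalities for singular moments are a familiar tool in blowup proofs; see \cite{CCF,LR}.

\begin{theorem}\label{conc}
Let $2-d<\alpha<2$, and let $(\rho,\sigma)$ be any Lagrangian solution with compactly supported data $\ri\in\PRD$. For every $T>0$,
\begin{equation}\label{moment}
\int_{\{x:\,\sigma^T(x)\ne0\}}|x|^{\alpha-2}\,d\ri(x)\le\frac1{\kappa T},\qquad\kappa=\frac{2^{\alpha-3}(2-\alpha)(d+\alpha-2)}{d}.
\end{equation}
Consequently, if $\int_{x\ne0}|x|^{\alpha-2}\,d\ri=\infty$, then $\rho(T)(\{0\})>0$ for all $T>0$. This is the case under \eqref{logdata} for every $\beta\le1$.
\end{theorem}

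\begin{proof}
By \eqref{gauss}, $|\sigma^t(x)|$ is nonincreasing in $t$. Fix $\epsilon>0$ and put
\[
E=\{x\in D_L:|\sigma^T(x)|\ge\epsilon\},\qquad u(x,t)=|\sigma^t(x)|^{\alpha-2},\qquad I(t)=\int_Eu(x,t)\,d\ri(x).
\]
On the compact set $E\times[0,T]$ we have $|\sigma|\ge\epsilon$. There \eqref{gauss} gives
\[
\partial_tu=\frac{2-\alpha}{d}\,u\,\frac{F_{\rho(t)}(z)}{z},\qquad z=V(\sigma^t(x)).
\]
The right side is continuous by \eqref{defF}, so $I\in C^1([0,T])$. For $\xi\in D_z$ we have $|\xi-\sigma^t(y)|\le2\max\{|\sigma^t(x)|,|\sigma^t(y)|\}$. Inserting this in \eqref{defF} and keeping only $y\in E$, we find
\[
\partial_tu(x,t)\ge2\kappa\,u(x,t)\int_E\min\{u(x,t),u(y,t)\}\,d\ri(y).
\]
Integrate over $x\in E$ and symmetrize in $x$ and $y$. Since $(p+q)\min\{p,q\}\ge pq$ for $p,q\ge0$, the result is $I'\ge\kappa I^2$. If $I(0)>0$, it follows that $1/I(0)\ge1/I(0)-1/I(T)\ge\kappa T$. So in all cases $I(0)\le1/(\kappa T)$, and \eqref{moment} follows on letting $\epsilon\to0$.

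If $\rho(T)(\{0\})=0$, the domain of integration in \eqref{moment} has full $\ri$-measure, so $\int|x|^{\alpha-2}\,d\ri<\infty$. Under \eqref{logdata}, this integral is at least a positive multiple of $\int_0^{r_0}r^{-1}(-\log r)^{-\beta}\,dr$ for some $r_0\in(0,1)$, which diverges when $\beta\le1$.
\end{proof}

\section{The Newtonian potential}\label{Newtonian}

At the endpoint $\alpha=2-d$ no scheme is needed. Normalize $K$ so that $\Delta K=\delta$. The flux argument of Lemma~\ref{flux} gives \eqref{gauss} with $F_\mu(z)=M_\mu(z)$ for $z>0$, and we set $F_\mu(0)=0$. Define
\begin{equation}\label{burgers}
Z(a,t)=\max\{a-tM_{\ri}(a),\,0\}.
\end{equation}
These are the characteristics of the Burgers equation in \cite[Section 4]{BGL}, stopped at the origin.

The function $Z(\cdot,t)$ is convex, nonnegative and zero at $0$, hence nondecreasing. Its slope is at most $1$, so it belongs to $\calC$. Define $\sigma$ and $\rho$ as in Step 2 above. Both are continuous, and $\rho(t)\in\PRD$ by Lemma~\ref{convex}(i). By convexity $Z(\cdot,t)$ is strictly increasing where it is positive, so there $M_{\rho(t)}(Z(a,t))=M_{\ri}(a)$. Thus \eqref{scalar} holds except at the instant when $Z$ reaches $0$, and Step 3 shows that $(\rho,\sigma)$ is a Lagrangian solution.

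It is the only one. For any Lagrangian solution, concavity makes $M_{\rho(t)}$ Lipschitz on $[z_0,\infty)$ with constant $1/z_0$. Distinct spheres of particles therefore cannot meet away from the origin. The mass inside each sphere is then constant until the sphere collapses, and this forces \eqref{burgers}.

\section{Conclusions}\label{conclusions}

We have obtained the existence theorem of \cite{BGL}, in its full range, from the divergence theorem, a reflection, elementary convexity and the Arzel\`a--Ascoli theorem. The proof does not follow the density along characteristics, and it needs no separate treatment of the Dirac mass in the approximation. Homogeneity of the kernel plays no essential role in Section~\ref{existence}; the main point is that $\Delta K$ is nonnegative, locally integrable and radially decreasing. As in \cite{BGL}, the theorem asserts that trajectories are unique for the field constructed. It does not assert that $\rho$ is unique, and we do not address that question for $2-d<\alpha<1$.

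\begin{thebibliography}{99}

\bibitem{BCL} A.~L. Bertozzi, J.~A. Carrillo and T. Laurent, \emph{Blow-up in multidimensional aggregation equations with mildly singular interaction kernels}, Nonlinearity, 22 (2009), pp.~683--710.

\bibitem{BGL} A.~L. Bertozzi, J.~B. Garnett and T. Laurent, \emph{Characterization of radially symmetric finite time blowup in multidimensional aggregation equations}, SIAM J. Math. Anal., 44 (2012), pp.~651--681; arXiv:1204.1095.

\bibitem{BLR} A.~L. Bertozzi, T. Laurent and J. Rosado, \emph{$L^p$ theory for the multidimensional aggregation equation}, Comm. Pure Appl. Math., 64 (2011), pp.~45--83.

\bibitem{CDFLS} J.~A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent and D. Slep\v{c}ev, \emph{Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations}, Duke Math. J., 156 (2011), pp.~229--271.

\bibitem{CGV} J.~A. Carrillo, D. G\'omez-Castro and J.~L. V\'azquez, \emph{Infinite-time concentration in aggregation--diffusion equations with a given potential}, arXiv:2103.12631.

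\bibitem{CCF} A. C\'ordoba, D. C\'ordoba and M.~A. Fontelos, \emph{Formation of singularities for a transport equation with nonlocal velocity}, Ann. of Math., 162 (2005), pp.~1377--1389.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math., 93 (1971), pp.~265--298.

\bibitem{Dong} H. Dong, \emph{The aggregation equation with power-law kernels: ill-posedness, mass concentration and similarity solutions}, Comm. Math. Phys., 304 (2011), pp.~649--664; arXiv:1005.2232.

\bibitem{KY} I. Kim and Y. Yao, \emph{The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal., 44 (2012), pp.~568--602; arXiv:1102.0092.

\bibitem{LR} D. Li and J. Rodrigo, \emph{Finite-time singularities of an aggregation equation in $\real^n$ with fractional dissipation}, Comm. Math. Phys., 287 (2009), pp.~687--703.

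\bibitem{SV} S. Serfaty and J.~L. V\'azquez, \emph{Hydrodynamic limit of nonlinear diffusions with fractional Laplacian operators}, arXiv:1205.6322.

\end{thebibliography}

\end{document}
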